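\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{{\sc Theorem}}[section]
\newtheorem{utver}[theor]{{\sc Proposition}}
\newtheorem{sledst}[theor]{{\sc Corollary}}
\newtheorem{lemma}[theor]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{{\sc Definition}}
\newtheorem{exa}[theor]{{\sc Example}}
\newtheorem{rem}[theor]{{\sc Remark}}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathscr B}
\newcommand{\m}{\overline m}

\begin{document}

\begin{center}{\Large \sc Convexity of basecondary functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}

\section{Introduction}

Esterov and Voorhaar \cite{EV} attach a piecewise linear function to a point configuration and a set function. When it is convex, it is the support function of a polytope, which they call basecondary. The construction links secondary polytopes, base polytopes of submodular functions, and Newton polytopes of discriminants and resultants (see also \cite{E25}).

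Their main result \cite[Theorem 1.3]{EV} is a convexity theorem in two parts. We treat both parts with one short estimate, in which subadditivity of the Lov\'asz extension replaces the computation with oriented volumes.

The first part is proved in full, with an explicit constant. {\it The second part is false as printed}: five points in the plane give a counterexample (Proposition \ref{counter}). We prove it as printed for configurations in general position, which covers dimensions $0$ and $1$ and all of \cite[Example 1.2]{EV}. For arbitrary configurations we prove it with a corrected inequality.

\subsection{The convexity theorem} We fix:

-- a map $A$ from $\m=\{1,\ldots,m\}$ to $\R^n$;

-- a real function $F$ on the subsets of $\m$.

Call $J\subset\m$ {\it spanning} if $A(J)$ affinely spans $\R^n$, and let $\Vol J$ be $n!$ times the Euclidean volume of $\conv A(J)$. We assume that $\m$ is spanning, since otherwise the basecondary function vanishes. An affine function $\ell$ on $\R^n$ is identified with $\ell\circ A\in\R^{\m}$.

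\begin{defin}\label{basec}
1. A spanning set $J$ is a {\it cell} of $\lambda\in\R^{\m}$ if there is an affine function $\ell_J$ such that $\lambda-\ell_J$ is zero on $J$ and negative outside $J$.

2. For a spanning set $J$ and $x\in\R^{\m}$, list the elements $i_1,\ldots,i_r$ of $\m\setminus J$ so that $x(i_1)\geq\dots\geq x(i_r)$, and put
$$h_J(x)=\sum_{s=1}^r x(i_s)\Big(F\big(J\cup\{i_1,\ldots,i_s\}\big)-F\big(J\cup\{i_1,\ldots,i_{s-1}\}\big)\Big).$$

3. The {\it basecondary function} is
\begin{equation}\label{eq:B}
\B_F(\lambda)=\sum_{J\text{ a cell of }\lambda}\Vol J\cdot h_J(\lambda-\ell_J).
\end{equation}
\end{defin}

Only the values of $F$ on spanning sets enter here. For a cell $J$ with $n+1$ elements, the lifted simplex $(A,\lambda)(J\cup i)$ has lattice volume $\Vol J\cdot(\ell_J-\lambda)(i)$. So \eqref{eq:B} is the formula of \cite[Remark 2.16]{EV}, on which the proof and the examples of that paper rest. The formula printed in \cite[Definition 1.1]{EV} differs from it by one term, which we treat in Section \ref{ssliteral}.

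Let $J$ be a spanning set with $n+2$ elements, and let $J_0\subset J$ be the support of its affine dependence, which is unique up to scaling. The coefficients of this dependence sum to zero, so there is a unique affine function $\theta_J$ equal to $1$ on $J_0$ and to $0$ on $J\setminus J_0$. Put
$$\kappa(J)=\sum_{k\in J_0}\big(F(J\setminus k)-F(J)\big)-h_J(\theta_J).$$
Let $S$ be the support function of the secondary polytope of $A$.

\begin{theor}[Proved in Section \ref{ssproof}]\label{mainth}
Suppose that $F(X\cap Y)+F(X\cup Y)\leq F(X)+F(Y)$ whenever $X\cap Y$ is spanning. Let $t\in\R$ satisfy $t+\kappa(J)\geq0$ for all spanning sets $J$ with $n+2$ elements. Then $\B_F+tS$ is convex.
\end{theor}

We say that $A$ is in {\it general position} if every $(n+1)$-element subset of $\m$ is spanning. This always holds for $n=0$. For $n=1$ it means that $A$ is injective, a standing assumption of \cite[Section 2.2]{EV}.

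\begin{sledst}\label{cor}
Suppose that $F(X\cap Y)+F(X\cup Y)\leq F(X)+F(Y)$ whenever $|X\cap Y|\geq n$. Below, $J$ runs over the spanning sets with $n+2$ elements.

1. For every $A$, the function $\B_F+tS$ is convex for all sufficiently large $t$.

2. For $A$ in general position, $\B_F$ is convex provided that
\begin{equation}\label{eq:EV}
\sum_{k\in J_0}F(J\setminus k)-(|J_0|-1)F(J)-F(\m)\geq0\quad\text{for all }J.
\end{equation}

3. For every $A$, the function $\B_F$ is convex provided that \eqref{eq:EV} holds with $h_J(\theta_J-1)$ in place of $0$ on the right.
\end{sledst}

\begin{proof}
Spanning sets have more than $n$ elements, so Theorem \ref{mainth} applies and gives Part 1. By telescoping, $h_J(\theta_J)=h_J(\theta_J-1)+F(\m)-F(J)$. Hence the condition of Part 3 says that $\kappa(J)\geq0$, and we may take $t=0$. In general position, $J_0=J$ and $\theta_J=1$, so Part 3 becomes Part 2.
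\end{proof}

Part 1 is the first assertion of \cite[Theorem 1.3]{EV}. The second assertion is Part 2 without the general position hypothesis.

\begin{exa}\label{exa:point}
Fix $p\in\m$, and let $F(I)=-1$ if $p\in I$ and $F(I)=0$ otherwise. Both $F$ and $-F$ are submodular, and
\begin{equation}\label{eq:point}
\B_F(\lambda)=\sum_{J\text{ a cell of }\lambda}\Vol J\cdot(\ell_J-\lambda)(p).
\end{equation}
The left side of \eqref{eq:EV} equals $0$ if $p\in J\setminus J_0$, and $1$ otherwise. In general position, therefore, $\kappa(J)=1$ for all $J$. Applied to $F$ and to $-F$, the theorem then shows that $\B_F-S$ is both convex and concave. So $\B_F$ is the support function of a translate of the secondary polytope, in agreement with \cite[Example 1.2, items 1 and 3]{EV}.
\end{exa}

\subsection{Earlier work}
We know of no earlier argument for these statements other than \cite[Sections 2.3--2.5]{EV}, and we take two ideas from it. One is to read the summands of $\B_F$ as Lov\'asz extensions. The other is to test convexity across the walls of the secondary fan, whose description by circuits is due to Gelfand, Kapranov and Zelevinsky \cite{GKZ}. Esterov and Khovanskii \cite{EK} use a similar test, edge by edge, for McMullen's mixed fiber polytopes \cite{McM}.

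The simplification is in the test itself. In \cite{EV}, one orders the points generically, expands $\B_F$ in oriented volumes on each side of a wall, and subtracts the two expansions. The interiors of the cones are handled separately. We instead add the values at two opposite perturbations of $\lambda$. The arguments of $h_J$ then satisfy the linear relation \eqref{eq:key}, which is checked by restricting it to $J$, and subadditivity finishes the proof. No orientations or generic orderings are needed.

\section{The second difference of a basecondary function}

\subsection{Preliminaries}
We use three classical facts.

\vspace{1ex}

(a) {\it Lov\'asz extensions} \cite{edm, lov}. The function $h_J$ is the Lov\'asz extension of the set function $I\mapsto F(J\cup I)-F(J)$ on $\m\setminus J$. It does not depend on how ties are ordered, and it is continuous, piecewise linear and positively homogeneous. The Lov\'asz extension of a submodular function is convex. So, under the hypothesis of Theorem \ref{mainth},
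\begin{equation}\label{eq:sub}
h_J\Big(\sum_r a_ry_r\Big)\leq\sum_r a_rh_J(y_r)\quad\text{for all }a_r\geq0,\ y_r\in\R^{\m}.
\end{equation}

\vspace{1ex}

(b) {\it The secondary fan} \cite[Chapter 7]{GKZ}, \cite[Chapter 5]{DRS}. The convex hulls of the cells of $\lambda$ tile $\conv A(\m)$, and
$$S(\lambda)=(n+1)!\sum_{J\text{ a cell of }\lambda}\ \int_{\conv A(J)}\ell_J .$$
The space $\R^{\m}$ is covered by finitely many closed polyhedral cones $C_T$, indexed by triangulations $T$ of $A$. For $\lambda\in C_T$, every maximal simplex $I\in T$ is a subset of a cell of $\lambda$.

\vspace{1ex}

(c) {\it Circuits} \cite[Section 2.4]{DRS}. Let $J$ be spanning with $n+2$ elements. By Cramer's rule, its affine dependence $\sum_{k\in J}c_k\,(1,A(k))=0$ can be scaled so that $|c_k|=\Vol(J\setminus k)$. The simplices $J\setminus k$ with $c_k>0$ triangulate $\conv A(J)$, and so do those with $c_k<0$. In particular,
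\begin{equation}\label{eq:c}
\sum_{k\in J_0}c_k=0,\qquad \sum_{k\in J_0}|c_k|=2\Vol J.
\end{equation}
A function $\mu$ is affine on $J$ if and only if $\sum_k c_k\mu(k)=0$.

\subsection{The function $\B_F$ is continuous}
Let $I\subset J$ be spanning sets. Suppose that $x$ equals a constant $a$ on $J\setminus I$ and is at most $a$ outside $J$. Listing $J\setminus I$ first in the definition of $h_I$, we get
\begin{equation}\label{eq:peel}
h_I(x)=a\big(F(J)-F(I)\big)+h_J(x).
\end{equation}

\begin{lemma}\label{lemma:cont}
The function $\B_F$ is continuous and piecewise linear.
\end{lemma}

\begin{proof}
Let $\lambda\in C_T$. For a maximal simplex $I\in T$, let $\ell_I$ be the affine function equal to $\lambda$ on $I$. It depends linearly on $\lambda$, and equals $\ell_J$ for the cell $J\supset I$. By \eqref{eq:peel} with $a=0$, we have $\B_F(\lambda)=\sum_{I}\Vol I\cdot h_I(\lambda-\ell_I)$ on the whole closed cone $C_T$.
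\end{proof}

\subsection{Splitting a cell}\label{sssplit}
Let $J$ be a cell of $\lambda$ with $n+2$ elements, and let $\mu\in\R^{\m}$ be small and not affine on $J$. Choose the sign of the dependence $c$ so that
$$\delta:=-\sum_{k\in J_0}c_k\mu(k)>0.$$
For $k\in J_0$, let $\varepsilon_k$ be the sign of $c_k$, and let $\ell_k$ be the affine function equal to $\lambda+\varepsilon_k\mu$ on $J\setminus k$. Put
$$x=\lambda-\ell_J,\qquad x_k=\lambda+\varepsilon_k\mu-\ell_k.$$

\begin{lemma}\label{lemma:split}
For $k\in J_0$, the set $J\setminus k$ is a cell of $\lambda+\varepsilon_k\mu$, and
\begin{equation}\label{eq:one}
|c_k|\,h_{J\setminus k}(x_k)=\delta\big(F(J\setminus k)-F(J)\big)+|c_k|\,h_J(x_k).
\end{equation}
Moreover,
\begin{equation}\label{eq:key}
\sum_{k\in J_0}|c_k|\,x_k+\delta\,\theta_J=2\Vol J\cdot x.
\end{equation}
\end{lemma}

\begin{proof}
The function $x_k$ vanishes on $J\setminus k$, and $x_k-\varepsilon_k\mu$ is affine on $J$. Pairing with $c$ gives $c_kx_k(k)=-\varepsilon_k\delta$, that is,
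$$|c_k|\,x_k(k)=-\delta.$$
As $\mu$ is small, $x_k$ is close to $x$, so $0>x_k(k)>x_k(i)$ for all $i\notin J$. Hence $J\setminus k$ is a cell of $\lambda+\varepsilon_k\mu$, and \eqref{eq:peel} with $a=x_k(k)$ gives \eqref{eq:one}.

By \eqref{eq:c}, each side of \eqref{eq:key} equals $2\Vol J\cdot\lambda$ plus an affine function. Both sides vanish on the spanning set $J$, so they coincide.
\end{proof}

\subsection{The proof of Theorem \ref{mainth}}\label{ssproof}
Put $f=\B_F+tS$. It is enough to prove
\begin{equation}\label{eq:second}
f(\lambda+\mu)+f(\lambda-\mu)-2f(\lambda)\geq0\quad\text{for all small }\mu
\end{equation}
at every $\lambda$ whose cells have at most $n+2$ elements. Indeed, any other $\lambda$ is affine on a spanning set with at least $n+3$ elements, so these $\lambda$ lie in finitely many subspaces of codimension at least $2$. On a segment missing these subspaces, $f$ is continuous and piecewise linear by Lemma \ref{lemma:cont}, and \eqref{eq:second} says that its slope never decreases. Every segment is a limit of such segments, so $f$ is convex by continuity.

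Fix such a $\lambda$. We tile each of its cells $J$ by cells of $\lambda+\mu$, and also by cells of $\lambda-\mu$. By (b), this accounts for all cells of $\lambda\pm\mu$, so the left side of \eqref{eq:second} is a sum of contributions, one for each $J$.

\vspace{1ex}

{\it Case 1: $\mu$ agrees on $J$ with an affine function $\ell$.} Then $J$ is a cell of $\lambda\pm\mu$, with affine function $\ell_J\pm\ell$. Its contribution for $S$ is zero. With $x=\lambda-\ell_J$ and $y=\mu-\ell$, its contribution for $\B_F$ is
$$\Vol J\cdot\big(h_J(x+y)+h_J(x-y)-2h_J(x)\big),$$
which is non-negative by \eqref{eq:sub}.

\vspace{1ex}

{\it Case 2: $\mu$ is not affine on $J$.} Then $|J|=n+2$, and we use the notation of Section \ref{sssplit}. By Lemma \ref{lemma:split}, the two triangulations in (c) consist of cells of $\lambda+\mu$ and of $\lambda-\mu$, respectively. Applying \eqref{eq:sub} to \eqref{eq:key}, we get
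$$2\Vol J\cdot h_J(x)\leq\sum_{k\in J_0}|c_k|\,h_J(x_k)+\delta\,h_J(\theta_J).$$
Together with \eqref{eq:one}, this bounds the contribution for $\B_F$:
$$\sum_{k\in J_0}|c_k|\,h_{J\setminus k}(x_k)-2\Vol J\cdot h_J(x)\geq\delta\,\kappa(J).$$
The function $\ell_k-\ell_J$ equals $\varepsilon_k\mu$ at the vertices of the simplex $J\setminus k$. So, by \eqref{eq:c}, the contribution for $S$ is
$$(n+1)!\sum_{k\in J_0}\int_{\conv A(J\setminus k)}(\ell_k-\ell_J)=\sum_{k\in J_0}c_k\sum_{i\in J\setminus k}\mu(i)=-\sum_{k\in J_0}c_k\mu(k)=\delta.$$
Thus $J$ contributes at least $\delta\,(\kappa(J)+t)\geq0$ to \eqref{eq:second}. \hfill$\square$

\section{The original statement revisited}
Nothing in this section is needed for the proof above. We show that general position cannot be dropped from Corollary \ref{cor}.2, and then discuss the other formula for $\B_F$ given in \cite{EV}.

\subsection{A counterexample}

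\begin{utver}\label{counter}
For every $n\geq2$, there are an injective map $A\colon\m\to\mathbb Z^n$ and a submodular function $F$ satisfying \eqref{eq:EV} such that $\B_F$ is not convex.
\end{utver}

\begin{proof}
In the plane with coordinates $(u,v)$, let $A(1),\ldots,A(5)$ be the points
$$(-1,0),\quad(0,0),\quad(1,0),\quad(0,1),\quad(0,2).$$
Take $F$ from Example \ref{exa:point} with $p=5$. As noted there, it is submodular and satisfies \eqref{eq:EV}. The cells of $\lambda_s=(0,s,0,1,0)$ for $|s|<1$ are as follows.

\begin{center}
\begin{tabular}{llclc}
\toprule
 & $J$ & $\Vol J$ & $\ell_J$ & $(\ell_J-\lambda_s)(5)$\\
\midrule
all $s$ & $\{1,4,5\}$, $\{3,4,5\}$ & $1$ each & $2\pm2u-v$ & $0$\\
$s<0$ & $\{1,3,4\}$ & $2$ & $v$ & $2$\\
$s=0$ & $\{1,2,3,4\}$ & $2$ & $v$ & $2$\\
$s>0$ & $\{1,2,4\}$, $\{2,3,4\}$ & $1$ each & $s\pm su+(1-s)v$ & $2-s$\\
\bottomrule
\end{tabular}
\end{center}

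By \eqref{eq:point}, we have $\B_F(\lambda_s)=4-2\max(s,0)$, which is not convex.

To raise the dimension by one, add an apex at height $1$ over the configuration. Each cell acquires the apex and keeps its volume, and \eqref{eq:point} is unchanged.
\end{proof}

\begin{rem}
1. Theorem \ref{mainth} is exact in the planar example. For $J=\{1,2,3,4\}$, we have $\theta_J=1-v$ and $\kappa(J)=-1$, while $\kappa(J)\in\{0,1\}$ for the other four sets. So $\B_F+tS$ is convex for $t\geq1$. Since $S(\lambda_s)=4+2\max(s,0)$, it is not convex for $t<1$.

2. The step of \cite{EV} that fails is Lemma 2.27. For $j\notin J$, it equates the volume $\delta$ of the lifted simplex on $J$ with a signed sum of the volumes of the lifted simplices on $(J\setminus k)\cup j$, $k\in J_0$. Evaluating \eqref{eq:key} at $j$ shows that this sum equals $\delta\,\theta_J(j)$. The factor $\theta_J(j)$ is $1$ when $J_0=J$, but it is $-1$ in the example.
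\end{rem}

\subsection{The two formulas for $\B_F$}\label{ssliteral}
In \cite[Definition 1.1]{EV}, the basecondary function is written as a sum over affine functions $\gamma$:
$$\B'_F(\lambda)=\sum_\gamma\gamma(0)\big(F\{\lambda-\gamma\geq0\}-F\{\lambda-\gamma>0\}\big)\Vol\{\lambda-\gamma=\max\}.$$
A non-zero term has $\gamma=\ell_J+a$, where $J$ is a cell and $a$ is a value of $\lambda-\ell_J$. Summing over $a$ gives
$$\B'_F=\B_F+\big(F(\m)-F(\varnothing)\big)R,\qquad R(\lambda)=\sum_{J\text{ a cell of }\lambda}\Vol J\cdot\ell_J(0),$$
where $0$ is the origin of $\R^n$.

Our proof covers $\B'_F$ as well. The function $R$ is linear on each cone $C_T$, and its contribution in Case 1 is zero. Relation \eqref{eq:key} can be rewritten as $\sum_k|c_k|\ell_k=2\Vol J\cdot\ell_J+\delta\theta_J$, so its contribution in Case 2 is $\delta\,\theta_J(0)$. Hence Theorem \ref{mainth} holds for $\B'_F$ with
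$$\kappa(J)+\big(F(\m)-F(\varnothing)\big)\theta_J(0)$$
in place of $\kappa(J)$. In particular, the first part of \cite[Theorem 1.3]{EV} holds for either formula.

The second part fails for either formula: in the planar example, $\B'_F(\lambda_s)=-4\max(s,0)$. For $\B'_F$ it fails even on the line. Take the points $-1,0,1$, and let $F(\varnothing)=0$ and $F=-1$ on all other sets. Then the hypotheses of Corollary \ref{cor}.2 hold, but $\B'_F(0,s,0)=-2\max(s,0)$. This is a further reason to take \eqref{eq:B} as the definition.

\end{document}
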